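# Discounting in LTL: a short proof by direct translation into LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Boker and Kupferman proved that a formula of LTL with arbitrary discounting functions, together with a threshold, can be translated into a finite alternating weak automaton. This makes threshold model checking decidable. We prove their theorem by one structural induction on a five-clause translation into ordinary LTL. The translation also recovers their size and PSPACE bounds for exponential discounting. Changing one clause decides strict threshold model checking and computes the exact value of a formula on a Kripke structure.

## 1. The theorem and previous work

A *computation* is a word $\pi=\pi_0\pi_1\cdots\in(2^{AP})^\omega$, with suffixes $\pi^i=\pi_i\pi_{i+1}\cdots$. It is a *lasso* if $\pi=uw^\omega$ for finite words $u,w$. A *discounting function* is a strictly decreasing $\eta:\mathbb N\to[0,1]$ with limit $0$. In particular, it is positive.

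Formulas of discounted LTL are given by

$$\varphi::=\mathsf{true}\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U_\eta\,\varphi .$$

Here $\eta$ is either a discounting function or the constant function $\mathbf 1$, which gives the ordinary until $\mathsf U$.

The value $\varphi(\pi)\in[0,1]$ is defined as follows. The atoms $\mathsf{true}$ and $p$ have their Boolean values, negation is $x\mapsto 1-x$, disjunction is maximum, and $(\mathsf X\varphi)(\pi)=\varphi(\pi^1)$. Finally,

$$(\varphi\,\mathsf U_\eta\,\psi)(\pi)=\sup_{i\ge0}m_i,\qquad m_i=\min\Big(\{\eta(i)\psi(\pi^i)\}\cup\{\eta(j)\varphi(\pi^j):j<i\}\Big).\tag{1}$$

For a finite Kripke structure $K$, let $\operatorname{val}(K,\varphi)$ be the infimum of $\varphi(\pi)$ over its computations.

The main theorem of [1] is the following. Theorem numbers for [1] refer to its arXiv version.

**Theorem 1** ([1, Theorem 1]). *For every formula $\varphi$ and every $v\in[0,1]$ there is an alternating weak automaton $\mathcal A_{\varphi,v}$ such that, for every computation $\pi$:*

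1. *If $\varphi(\pi)>v$, then $\mathcal A_{\varphi,v}$ accepts $\pi$.*
2. *If $\mathcal A_{\varphi,v}$ accepts $\pi$ and $\pi$ is a lasso, then $\varphi(\pi)>v$.*

### The known proof

The simplest proof I know of is the original one ([1]; journal version [2]). Later work adapts its automaton construction to near-optimal scheduling [3] and to Strategy Logic [4]. It has four parts:

1. A preliminary induction constructs LTL formulas for "value $>0$" and "value $<1$".
2. An infinite automaton is defined, with two types of states, shifted discounting functions, and sixteen transition rules in addition to those for LTL.
3. A separate argument shows that its reachable part is finite and weak.
4. A further induction establishes correctness.

### What is new

Section 2 replaces all four parts by one induction. Three choices make this possible.

- We translate the comparisons $>$ and $\ge$ together. Negation exchanges them, so no dual rules are needed.
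- We treat threshold $0$ and the undiscounted until as one case: the case in which $t/\eta(i)$ does not depend on $i$. This removes the preliminary induction.
- We expand every other until in a single step. The recursion then calls only proper subformulas, so there is no state space to prove finite.

The only outside result needed for Theorem 1 is the textbook translation of LTL into automata, which the original proof also uses.

The later sections are not needed for Theorem 1. Section 3 derives model checking and synthesis. Its criterion for finite-state synthesis is exact, whereas that of [1] is partial. Section 4 recovers the complexity bounds for exponential discounting. Section 5 decides $\operatorname{val}(K,\varphi)>v$ and computes $\operatorname{val}(K,\varphi)$. I know of no earlier proof of these last two results. The undecidability results and language extensions of [1] are not treated here.

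### Credit

Three observations come from [1]: a positive threshold imposes a finite horizon, discounting is irrelevant at threshold $0$, and suprema are attained on lassos. Translating a many-valued logic into a Boolean one, level by level, is a familiar technique for finitely-valued logics [5, 2]. The automaton of [1] has no cycles except self-loops, so the existence of an equivalent LTL formula also follows from [1] together with [6]. The contribution here is to write that formula down directly and use it to replace the automaton construction.

## 2. The proof

Let $t\in[0,1]$, let $\rhd$ be one of $>$ and $\ge$, and let $\rhd'$ be the other. Define an LTL formula $\varphi^{\rhd t}$ by recursion on $\varphi$. In the first clause, $a$ is an atom.

$$
\begin{aligned}
a^{\rhd t}&=\begin{cases}\mathsf{true}&\text{if }(\rhd,t)=(\ge,0),\\ \mathsf{false}&\text{if }(\rhd,t)=(>,1),\\ a&\text{otherwise,}\end{cases}\\[2pt]
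(\neg\varphi)^{\rhd t}&=\neg\big(\varphi^{\rhd'(1-t)}\big),\\
(\varphi\vee\psi)^{\rhd t}&=\varphi^{\rhd t}\vee\psi^{\rhd t},\\
(\mathsf X\varphi)^{\rhd t}&=\mathsf X\,\varphi^{\rhd t},\\[2pt]
(\varphi\,\mathsf U_\eta\,\psi)^{\rhd t}&=\begin{cases}\varphi^{\rhd t}\,\mathsf U\,\psi^{\rhd t}&\text{if }\eta=\mathbf 1\text{ or }t=0,\\ \bigvee_{i:\ \eta(i)\rhd t}C_i&\text{otherwise,}\end{cases}
\end{aligned}
$$

where

$$C_i=\mathsf X^i\psi^{\rhd\, t/\eta(i)}\wedge\bigwedge_{j<i}\mathsf X^j\varphi^{\rhd\, t/\eta(j)}.$$

The disjunction is finite because $t>0$ and $\eta(i)\to0$. Its thresholds lie in $[0,1]$ because $\eta(j)\ge\eta(i)\ge t$. An empty disjunction is $\mathsf{false}$.

**Theorem 2.** *For all $\varphi$, $\rhd$, $t$ and $\pi$:*

**(a)** $\ \varphi(\pi)>t\ \Longrightarrow\ \pi\models\varphi^{\rhd t}\ \Longrightarrow\ \varphi(\pi)\ge t$.

**(b)** *If $\pi$ is a lasso, then $\pi\models\varphi^{\rhd t}\iff\varphi(\pi)\rhd t$.*

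*Proof.* We use induction on the formula, for all $\rhd,t,\pi$ at once. Note that suffixes of lassos are lassos.

For atoms, the equivalence in (b) holds for every $\pi$, and it implies (a). The cases $\vee$ and $\mathsf X$ are immediate.

For negation, (a) is the contrapositive of (a) for $\varphi^{\rhd'(1-t)}$. Part (b) follows because $1-x\rhd t$ holds exactly when $x\rhd'1-t$ fails.

Now let $\chi=\varphi\,\mathsf U_\eta\,\psi$, with $m_i$ as in (1). If $\eta=\mathbf 1$ or $t=0$, put $I=\mathbb N$ and note that $t/\eta(i)=t$ for all $i$. Otherwise put $I=\{i:\eta(i)\rhd t\}$. In both cases,

$$\pi\models\chi^{\rhd t}\iff\pi\models C_i\text{ for some }i\in I.$$

Since $m_i\le\eta(i)$, every index with $m_i\rhd t$ belongs to $I$. For $i\in I$, the induction hypothesis, applied to each conjunct of $C_i$, gives

$$m_i>t\ \Longrightarrow\ \pi\models C_i\ \Longrightarrow\ m_i\ge t,
\qquad\text{and, on lassos,}\qquad
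\pi\models C_i\iff m_i\rhd t .$$

If $\sup_i m_i>t$, then some $m_i>t$. If some $m_i\ge t$, then $\sup_i m_i\ge t$. This proves (a).

For (b), it remains to see that the supremum is attained when $\pi=uw^\omega$. For $i\ge|uw|$ we have $\pi^i=\pi^{i-|w|}$ and $\eta(i)\le\eta(i-|w|)$, so $m_i\le m_{i-|w|}$. Hence $\sup_i m_i=\max_{i<|uw|}m_i$. ∎

*Proof of Theorem 1.* Every LTL formula $\theta$ has an equivalent alternating weak automaton with $O(|\theta|)$ states [7]. Take the automaton for $\varphi^{>v}$. Item 1 follows from (a), and item 2 from (b). ∎

**Example.** Write $\mathsf F_\eta p=\mathsf{true}\,\mathsf U_\eta\,p$. Let $\varphi=\mathsf G\mathsf F_\eta p$ with $\eta(i)=2^{-i}$. Then $\varphi^{>1/4}\equiv\mathsf G(p\vee\mathsf Xp)$ and $\varphi^{>0}\equiv\mathsf{GF}p$. A word with infinitely many $p$'s and unbounded gaps between them satisfies $\varphi^{>0}$ but has value $0$. So, as observed in [1], the lasso hypothesis cannot be dropped.

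## 3. Model checking and synthesis

Theorems 1 and 2 hold for arbitrary real thresholds and arbitrary discounting functions. To compute the translation, one must compare thresholds with $0$, $1$ and the numbers $\eta(i)$, just as in [1]. For algorithmic statements we therefore assume that $v$ is rational and each $\eta$ is a computable function into $\mathbb Q$.

We use the following standard fact [8]. It is decidable whether all computations of $K$ satisfy a given LTL formula, and if they do not, some lasso computation of $K$ violates it. In particular, LTL formulas that agree on all lassos are equivalent.

**Corollary 3.** *We have $\operatorname{val}(K,\varphi)\ge v$ if and only if $K\models\varphi^{\ge v}$. Hence threshold model checking is decidable.*

*Proof.* If $K\models\varphi^{\ge v}$, apply (a). Otherwise some lasso of $K$ violates $\varphi^{\ge v}$, and its value is below $v$ by (b). ∎

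In the same way, some computation has value greater than $v$ if and only if $\varphi^{>v}$ is satisfiable.

The computations of a finite-state transducer are those of a finite Kripke structure. Such a transducer therefore guarantees value at least $v$ **if and only if** it realizes $\varphi^{\ge v}$. LTL realizability is decidable, and a finite-state realization can be computed whenever any realization exists [9]. This solves finite-state threshold synthesis exactly.

By (a), any strategy that guarantees value greater than $v$ realizes $\varphi^{\ge v}$. In that case we obtain a transducer guaranteeing value at least $v$, which is [1, Theorem 4].

## 4. Exponential discounting

Suppose every discounting function has the form $\eta(i)=\lambda^i$ with rational $\lambda\in(0,1)$. We write $\mathsf U_\lambda$, and allow $\lambda=1$ for the ordinary until. Let $n$ be the number of subformulas of $\varphi$ plus the binary length of $v$ and of all the $\lambda$'s.

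**Theorem 4** ([1, Theorems 2 and 3]). *The formula $\varphi^{\rhd v}$, and hence the state set of $\mathcal A_{\varphi,v}$, has size $2^{O(n^3)}$. Deciding $\operatorname{val}(K,\varphi)\ge v$ is in PSPACE, and in NLOGSPACE for fixed $\varphi$ and $v$.*

Theorem 3 of [1] is printed with "$>$". The problem defined and solved there is the one with "$\ge$", and the theorem is restated in that form in [3].

*Proof.* **Thresholds.** List the subformulas as $\chi_1=\varphi,\chi_2,\dots,\chi_r$, each before its proper subformulas. Define

- $f_d(t)=1-t$ if $\chi_d$ is a negation;
- $f_d(t)=t/\lambda$ if the main connective of $\chi_d$ is $\mathsf U_\lambda$;
- $f_d(t)=t$ otherwise.

Writing $f_d^{\,i}$ for the $i$-th iterate, put

$$T_0=\{v\},\qquad T_d=\{f_d^{\,i}(t):t\in T_{d-1},\ i\ge0\}\cap[0,1].$$

These sets increase with $d$, and the translation calls $\chi_d$ only with thresholds in $T_{d-1}$.

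Let $q=2^n$ and $H=q^{2n}$. We claim that denominators in $T_d$ are at most $2^{q^{2d+1}}$, and that exponents $i\le H$ suffice in the definition of $T_d$.

The denominator bound holds for $d=0$. In the inductive step, only division of a positive $t$ by $\lambda^i$ with $\lambda<1$ needs attention. Put $\ell=q^{2d-1}$. If $t\in T_{d-1}$ and $0<t\le\lambda^i$, then

$$2^{-\ell}\le t\le(1-1/q)^i\le2^{-i/q}.$$

Thus $i\le q\ell\le H$, and $t/\lambda^i$ has denominator at most $2^\ell q^{q\ell}\le2^{q^2\ell}$. This proves the claim.

Each level of the translation therefore multiplies the length by $O(H^3)$. There are at most $n$ levels, so the length is $2^{O(n^3)}$.

Every $t\in T_d$ has a *name* of $O(n^3)$ bits: a tuple $(i_1,\dots,i_d)\in\{0,\dots,H\}^d$ of exponents producing it, with all intermediate values in $[0,1]$. By repeated squaring, a numerator and a denominator for each of these values are computed by arithmetic circuits of polynomial size. The sign of an integer given by a circuit over $1,+,-,\times$ can be determined in PSPACE [10]. So names can be recognized and compared in polynomial space.

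**The tableau.** Consider all formulas $\chi_d^{\rhd t}$ with $t\in T_d$. Each satisfies a one-step equation in terms of the current letter and formulas of this family. For atoms, $\neg$, $\vee$ and $\mathsf X$, the equation is the defining clause. For $\chi=\alpha\,\mathsf U_\lambda\,\beta$ it is

$$\chi^{\rhd t}\equiv\beta^{\rhd t}\vee\big(\alpha^{\rhd t}\wedge\mathsf X\chi^{\rhd\, t/\lambda}\big),\tag{2}$$

where a threshold above $1$ gives $\mathsf{false}$. Indeed, $\chi(\pi)=\max\{\beta(\pi),\min\{\alpha(\pi),\lambda\chi(\pi^1)\}\}$. So (2) holds on lassos by (b), and hence everywhere.

As in the usual LTL tableau, a Büchi automaton guesses the truth values of these formulas at each position and checks the equations. For each instance of (2) with $t/\lambda=t$, it also requires that infinitely often $\chi^{\rhd t}$ is false or $\beta^{\rhd t}$ is true. A counter cycles through these requirements.

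The correct guesses pass these checks. No other guesses do, by induction on subformulas. If $t/\lambda=t$, equation (2) and the extra requirement characterize the ordinary until. If $t/\lambda>t$, use downward induction on the finite set $T_d$.

By (a), $\chi^{\rhd t}$ implies $\chi^{\rhd s}$ whenever $s<t$. A state therefore needs to record, for each $d$ and $\rhd$, only the name of the largest threshold guessed true, if there is one. This is the pruning idea of [1, Lemma 2].

States now have $O(n^4)$ bits, including the counter. Transitions can be checked in polynomial space by looping over names. Take as initial states those in which $\varphi^{\ge v}$ is false. An accepting lasso in the product with $K$ can be guessed in space $O(\log|K|)+n^{O(1)}$. The bounds follow from Corollary 3, NPSPACE = PSPACE, and closure of NLOGSPACE under complement. ∎

## 5. Strict thresholds and the exact value

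Corollary 3 fails if $\ge$ is replaced by $>$, because an infimum need not be attained. One clause of the translation must change. An analogy between discounting and prompt eventualities was noted in [1], and we turn it into a reduction.

Let $\mathsf F^{\le k}\theta=\bigvee_{i\le k}\mathsf X^i\theta$. We use the model-checking theorem for PROMPT-LTL [11]:

> Let $\theta_k$ be an LTL formula that may also contain $\mathsf F^{\le k}$, with a single parameter $k$, under even numbers of negations. It is decidable whether $K\models\theta_k$ for some $k$.

For $k\ge1$, define $\varphi_k^{\rhd t}$ by the clauses of Section 2, except that for $\eta\ne\mathbf 1$ we put

$$(\varphi\,\mathsf U_\eta\,\psi)_k^{>0}=\big(\varphi_k^{>0}\,\mathsf U\,\psi_k^{>0}\big)\wedge\mathsf F^{\le k}\psi_k^{>0}.$$

We identify LTL formulas with their languages, and compare them with the sets

$$S_k^{>t}(\varphi)=\{\pi:\varphi(\pi)>t+1/k\},\qquad S_k^{\ge t}(\varphi)=\{\pi:\varphi(\pi)>t-1/k\}.$$

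Call two increasing sequences of languages *equivalent* if every term of each is contained in some term of the other. Call two decreasing sequences equivalent if their complements are.

Equivalence depends only on the tails of the sequences. It is preserved by termwise complement, union, intersection, $\mathsf X$ and $\mathsf U$. For increasing sequences it is also preserved by applying $\mathsf F^{\le k}$ to the $k$-th term. In the definition of $S_k$, we obtain an equivalent sequence if we replace $1/k$ by $c/k$ for a constant $c>0$, or make the inequality non-strict.

**Lemma 5.** *The sequence $(\varphi_k^{\rhd t})_k$ is increasing when $\rhd$ is $>$ and decreasing when $\rhd$ is $\ge$. It is equivalent to $(S_k^{\rhd t}(\varphi))_k$.*

*Proof.* Monotonicity follows directly from the clauses. We prove equivalence by induction on the formula.

For atoms, the two sequences agree for large $k$. The operation $S_k^{\rhd t}$ commutes with $\vee$, $\mathsf X$ and the ordinary $\mathsf U$. Up to strictness of the inequality, $S_k^{\rhd t}(\neg\varphi)$ is the complement of $S_k^{\rhd'(1-t)}(\varphi)$. It remains to treat $\chi=\varphi\,\mathsf U_\eta\,\psi$ with $\eta\ne\mathbf 1$.

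*Case $t>0$.* The set $S_k^{\rhd t}(\chi)$ is the union over $i$ of the sets $\{\pi:m_i>t\pm1/k\}$, with the sign determined by $\rhd$. For large $k$, only the finitely many $i$ with $\eta(i)\rhd t$ contribute. The $i$-th set is the intersection described by $C_i$, with each threshold $t/\eta(j)$ shifted by $\pm1/(k\eta(j))$. The induction hypothesis applies to each conjunct.

*Case $(\rhd,t)=(\ge,0)$.* The sets $S_k^{\ge0}$ of $\chi$, $\varphi$ and $\psi$ contain all computations. Hence $S_k^{\ge0}(\chi)=S_k^{\ge0}(\varphi)\,\mathsf U\,S_k^{\ge0}(\psi)$, and the induction hypothesis applies.

*Case $(\rhd,t)=(>,0)$.* Write $S_k$ for $S_k^{>0}$. By induction, $(\chi_k^{>0})_k$ is equivalent to the sequence

$$B_k=\big(S_k(\varphi)\,\mathsf U\,S_k(\psi)\big)\cap\mathsf F^{\le k}S_k(\psi).$$

A computation lies in $B_k$ exactly when some $i\le k$ satisfies $\psi(\pi^i)>1/k$ and $\varphi(\pi^j)>1/k$ for all $j<i$. In that case $m_i>\eta(k)/k$. So $B_k\subseteq S_l(\chi)$ whenever $1/l\le\eta(k)/k$.

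Conversely, $m_i>1/k$ forces the same inequalities on $\varphi$ and $\psi$, and also $\eta(i)>1/k$. So $S_k(\chi)\subseteq B_l$ whenever $l\ge k$ and $\eta(l)\le1/k$. ∎

**Theorem 6.** *For computable rational-valued discounting functions and rational $v$, it is decidable whether $\operatorname{val}(K,\varphi)>v$. Moreover, $\operatorname{val}(K,\varphi)$ is rational and can be computed.*

*Proof.* We have $\operatorname{val}(K,\varphi)>v$ exactly when some $S_k^{>v}(\varphi)$ contains all computations of $K$. By Lemma 5, this holds exactly when $K\models\varphi_k^{>v}$ for some $k$. The comparison $\rhd$ changes precisely at negations, so every $\mathsf F^{\le k}$ in $\varphi_k^{>v}$ lies under an even number of them. The PROMPT-LTL theorem now decides the question.

Next, the values of any formula lie in a compact set of rationals. We construct such a set by induction. For atoms, take $\{0,1\}$. For a compound formula, let $W$ be the union of the sets for its immediate subformulas, and take

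- $1-W$ for negation;
- $W$ for $\vee$, $\mathsf X$ and $\mathsf U$;
- $\{0\}\cup\bigcup_i\eta(i)W$ for a discounted until.

The last set is compact because $\eta(i)\to0$. In each until case, compactness ensures that the supremum in (1) stays in the set. It also ensures that the infimum $\operatorname{val}(K,\varphi)$ lies in the set for $\varphi$, and is therefore rational.

To compute it, enumerate the rationals $v\in[0,1]$ until $\operatorname{val}(K,\varphi)\ge v$ holds and $\operatorname{val}(K,\varphi)>v$ fails. ∎

No complexity bound is claimed for Theorem 6.
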